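\documentclass[reqno, 12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}
\let\emptyset=\varnothing
\newenvironment{claimproof}{\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}

\title[The strong orientation theorem for vertices and ends]{The strong Nash-Williams orientation theorem for vertices and ends}
\author{Claude}
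\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nash-Williams' strong orientation theorem provides an orientation of a finite graph that retains half of the edge-connectivity between any two vertices. It was extended to rayless graphs by Pitz and Stegemann, and to all graphs by Assem, Mahmoud and Miraftab.

We show that ends can be treated on the same footing as vertices. Every graph has an orientation in which, for all $k\in\N$, any two vertices or ends joined by $2k$ edge-disjoint paths, rays or double rays are joined by $k$ edge-disjoint directed ones in each direction. The proof rests on a new odd-vertex pairing theorem for finite graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a multigraph with set of ends $\Omega(G)$, and let $x,y\in V(G)\cup\Omega(G)$ be distinct. An \textbf{$x$--$y$ path} is a finite path between $x$ and $y$ if both are vertices, a ray that starts at one of them and belongs to the other if exactly one is an end, and a double ray with one tail in each if both are ends. In an oriented graph, an \textbf{out-ray} is a ray directed away from its first vertex, and an \textbf{in-ray} is a ray directed towards it.

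Nash-Williams \cite{NW60} proved that every finite graph has a \textbf{well-balanced} orientation: whenever there are $2k$ edge-disjoint paths between two vertices, there are $k$ edge-disjoint directed paths from either one to the other. The infinite case stayed open for more than sixty years. After work on the version for global edge-connectivity \cite{Th16,AKP}, Pitz and Stegemann \cite{PS} settled it for rayless graphs and reduced the general problem to countable graphs. Aurichi, Magalh\~aes and Pinto \cite{AMP} reduced it further to locally finite graphs, and proved a variant for finitely separated graphs in which paths may pass through ends. Assem, Mahmoud and Miraftab \cite{AMM} have now shown that every graph has a well-balanced orientation. For countable $2$-edge-connected graphs, theirs also crosses every infinite cut infinitely often in both directions.

An orientation with these properties can still lose all connectivity to the ends. Take the two-way infinite ladder and join a new vertex to all its vertices. The edges decompose into every second square of the ladder and triangles through the new vertex. Direct each of these cycles, so that the pairs of edges between consecutive squares point alternately to the left and to the right. Every cut is crossed equally often in both directions. Yet there is no directed ray, although the two ends are joined by two disjoint double rays.

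Our main result is that this loss can always be avoided.

\begin{theorem}\label{thm:main}
Every graph $G$ has an orientation such that the following hold for all $k\in\N$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $x,y\in V(G)\cup\Omega(G)$ are distinct and there are $2k$ edge-disjoint $x$--$y$ paths, then there are $k$ edge-disjoint $x$--$y$ paths directed from $x$ to $y$.
\item Every end that contains $2k$ edge-disjoint rays contains $k$ edge-disjoint out-rays, and also $k$ edge-disjoint in-rays.
\end{enumerate}
\end{theorem}

There is no assumption on the cardinality of $G$, on its degrees, or on the number or domination of its ends. As for finite graphs, the bound $k$ is best possible. For countable $G$, the vertex case of (i) says that the orientation is well-balanced. By the reduction \cite[Theorem~1.2]{PS}, Theorem~\ref{thm:main} therefore implies the strong orientation theorems of \cite{PS} and \cite{AMM}, which also preserve infinite connectivities between vertices as cardinals. We do not prove the analogue of Theorem~\ref{thm:main} for infinite cardinals $k$.

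Ends bring two new difficulties. First, an end may contain many disjoint rays although no two vertices are highly connected, as in the hexagonal lattice. Second, a ray eventually avoids any finite set $D$ of vertices dominating its end. So we have to balance parts of the graphs $G-D$ for many nested sets $D$, whereas nested subgraphs cannot in general be balanced simultaneously \cite{BIKKS}. We meet both difficulties with a strengthening of Nash-Williams' odd-vertex pairing theorem, Theorem~\ref{thm:pairing}. Here is a special case.

\begin{theorem}\label{thm:chain}
Let $T_1\subseteq\dots\subseteq T_n$ be vertex sets of a finite graph. There is an orientation such that, for all $i$, $k$ and $t\in T_i$, if there are $2k$ edge-disjoint paths between $t$ and $T_i-t$, then there are $k$ edge-disjoint directed ones in each direction.
\end{theorem}

We prove the finite results in Section~\ref{sec:finite}. Section~\ref{sec:ears} deals with infinite cuts and Section~\ref{sec:cuts} with finite cuts, and Section~\ref{sec:main} combines the two. The plan of treating finite cuts by compactness and infinite cuts by finite strongly connected subgraphs is that of \cite{AMM}. Here these subgraphs must also be chosen to suit the dominating vertices.

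\section{Preliminaries}

Graphs may have parallel edges but no loops, and our terminology follows \cite{Diestel}. We may assume that $G$ is connected and has an edge. A set $X$ \textbf{splits} a set $L$ if both $L\cap X$ and $L\sm X$ are non-empty. We write $\delta_G(X)$ for the set of edges with exactly one endvertex in $X$. A vertex set is \textbf{connected} if it induces a connected subgraph, and it \textbf{contains} an end if it contains a tail of each of its rays. A hat rounds down to an even integer: $\hat n=2\lfloor n/2\rfloor$.

We use Menger's theorem for finitely many edge-disjoint directed paths, which holds in infinite digraphs. We also use the star-comb lemma \cite[Lemma~8.2.2]{Diestel}: for every infinite set $U$ of vertices of a connected graph, there is a comb with all teeth in $U$ or a subdivided infinite star with all leaves in $U$. The next lemma is well known; see \cite{TW}.

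\begin{lemma}\label{lem:few}
For any vertices $u,w$ and any $m\in\N$, there are only finitely many minimal $u$--$w$ separating edge sets of size at most $m$.
\end{lemma}

\begin{proof}
Fix a $u$--$w$ path; if there is none, only the empty set qualifies. Each such set $F$ contains an edge $e$ of the path, and $F-e$ is a minimal separating set in $G-e$. Apply induction on $m$.
\end{proof}

Two vertices are \textbf{twins} if they are joined by infinitely many internally disjoint paths, where parallel edges count as different paths. Equivalently, they cannot be separated by deleting finitely many edges and other vertices. A \textbf{fan} from $x$ to $N$ is a set of non-trivial $x$--$N$ paths that pairwise meet only in $x$.

\begin{lemma}\label{lem:fan}
If $N$ is a set of pairwise twins and there is an infinite fan from $x$ to $N$, then $x$ is a twin of every $u\in N-x$.
\end{lemma}

\begin{proof}
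Delete finitely many edges and vertices other than $x$ and $u$. Some path of the fan survives, and its last vertex is still connected to $u$.
\end{proof}

\begin{definition}
An end $\omega$ is \textbf{tame} if there are a finite set $D\subseteq V(G)$ and connected vertex sets $W_1\supseteq W_2\supseteq\cdots$ of $G-D$ with empty intersection such that, for every $i$,
\begin{itemize}
\item $W_i$ contains $\omega$, and every vertex of $D$ has a neighbour in $W_i$;
\item $\delta_{G-D}(W_i)$ is finite, and none of its edges has an endvertex in $W_{i+1}$.
\end{itemize}
A tame end is \textbf{wide} if it contains two edge-disjoint rays.
\end{definition}

For every tame end we fix such sets $D=D(\omega)$ and $W_i=W_i(\omega)$. We may always discard finitely many $W_i$. Every finite vertex set misses almost all $W_i$, so a ray with a tail in every $W_i$ belongs to $\omega$. As the cuts $\delta_{G-D}(W_i)$ are disjoint, the distance in $G-D$ from any fixed vertex to $W_i$ tends to infinity.

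\begin{lemma}\label{lem:wild}
If $\omega$ is not tame, then for every finite $S\subseteq V(G)$ some vertex of $G-S$ cannot be separated from $\omega$ in $G-S$ by finitely many edges.
\end{lemma}

\begin{proof}
Suppose that this fails for $S$, and work in $G-S$. Let $W_0$ be the component containing $\omega$, and let $w\in W_0$. Given $W_i$ with $\delta(W_i)$ finite, delete $\delta(W_i)$ and finitely many edges separating $w$ and all endvertices of $\delta(W_i)$ from $\omega$. Let $W_{i+1}$ be the resulting component that contains $\omega$. Then $W_i$ has distance at least $i$ from $w$, so $\bigcap W_i=\emptyset$. Let $D$ consist of the vertices of $S$ with a neighbour in every $W_i$. After discarding finitely many $W_i$, these sets show that $\omega$ is tame.
\end{proof}

\section{Pairings and hierarchies in finite graphs}\label{sec:finite}

Let $\Gamma=(V,E)$ be a finite graph. Write $\overline X=V\sm X$ and $d(X)=|\delta_\Gamma(X)|$, and let $d(X,Y)$ count the edges between disjoint sets $X$ and $Y$. A \textbf{pairing} is a set $M$ of new edges forming a perfect matching of the vertices of odd degree. Define $d_M$ like $d$, and put $g=d-d_M$. Then $g(X)$ is even, and
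\begin{equation}\label{eq:cross}
g(X)+g(Z)=g(X\sm Z)+g(Z\sm X)+2g(X\cap Z,\overline{X\cup Z}).
\end{equation}
The same identity holds for $d$. In an Eulerian orientation of $\Gamma+M$, exactly $(d(X)+d_M(X))/2$ edges leave $X$, so at least $g(X)/2$ edges of $\Gamma$ do.

\subsection{Hierarchies and types}

\begin{definition}
A \textbf{hierarchy} on $V$ is a family of non-empty subsets of $V$, its \textbf{members}, any two of which are nested or disjoint. We require that $V$ is a member and that every member with more than one element is the disjoint union of two members, its \textbf{children}.

A \textbf{type} on a member $L$ is a partition $\tau$ of $L$ into two non-empty sets, such that these are the children of $L$ or one of them is a singleton. A set $X$ \textbf{induces} $\tau$ if $X\cap L\in\tau$. It \textbf{has type} $\tau$ if, in addition, it splits no member disjoint from $L$. Let $\lambda(\tau)$ be the minimum of $d(X)$ over all sets $X$ of type $\tau$.
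\end{definition}

A set may have several types, and its complement has the same ones.

\begin{theorem}\label{thm:pairing}
For every finite graph with a hierarchy on its vertex set there is a pairing such that
\begin{equation}\label{eq:good}
g(X)\geq\hat\lambda(\sigma)\quad\text{whenever $X$ has type $\sigma$.}
\end{equation}
\end{theorem}

\begin{lemma}\label{lem:uncross}
Let $X$ have type $\sigma$ on $K$, let $Z$ have type $\tau$ on $L$, and let $N$ be the smallest member containing $K\cup L$. After possibly complementing $X$ or $Z$ or both, $X\cap Z\cap N=\emptyset$, the set $X\sm Z$ has type $\sigma$, and $Z\sm X$ has type $\tau$.
\end{lemma}

\begin{proof}
If $K\cap L=\emptyset$, let $N'\supseteq K$ and $N''\supseteq L$ be the children of $N$. We can arrange that $X\cap N''=\emptyset=Z\cap N'$. Otherwise we may assume that $K\subseteq L=N$, and that $\tau$ has a singleton part if $K=L$ and $\sigma$ has one. If $\{t\}\in\tau$, arrange that $Z\cap L=\{t\}$ and $t\notin X$. If not, some child $L''$ of $L$ is not split by $X$, and we arrange that $Z\cap L=L''$ and $X\cap L''=\emptyset$.

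In each case $X\sm Z$ agrees with $X$ on $N$, and $Z\sm X$ agrees with $Z$ on $N$. Members disjoint from $N$ are split by neither $X$ nor $Z$. The assertion follows.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $z\in Z\subseteq V$, and suppose that every member split by $Z$ contains $z$. Contract $Z$ to the vertex $z$, and restrict the hierarchy to $V'=\overline Z+z$. If a set $X$ of type $\sigma$ does not split $Z$, then $X\cap V'$ has a type $\sigma'$ in $\Gamma/Z$ with $\lambda(\sigma')\geq\lambda(\sigma)$.
\end{lemma}

\begin{proof}
Let $\sigma=\{L',L''\}$ be a type on $L$. If $z\notin L$, then $L\subseteq\overline Z$, as $X$ splits $L$ but not $Z$. If $z\in L'$, say, then $L''\subseteq\overline Z$. So $\sigma'=\{L'\cap V',L''\cap V'\}$ is a type, and $X\cap V'$ has this type. Every member avoiding $z$ lies in $Z$ or in $\overline Z$. Hence every set of type $\sigma'$ becomes a set of type $\sigma$ when $z$ is expanded to $Z$.
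\end{proof}

\subsection{Constructing the pairing}

Contracting tight sets and deleting edges are the classical reductions for the pairing theorem \cite{NW60,Frank}. So is the idea of reducing at a vertex whose own constraints hold automatically.

\begin{proof}[Proof of Theorem~\ref{thm:pairing}]
We use induction on $|V|+|E|$. Call $Z$ \textbf{non-trivial} if $|Z|,|\overline Z|\geq2$.

\begin{claim}\label{cl:glue}
If a non-trivial set $Z$ has a type, then some pairing with $d_M(Z)\leq1$ satisfies \eqref{eq:good} for all $X\subseteq Z$ and all $X\subseteq\overline Z$.
\end{claim}

\begin{claimproof}
The members split by $Z$ form a chain, so Lemma~\ref{lem:contract} applies to both $Z$ and $\overline Z$. Take the union of the pairings of $\Gamma/Z$ and $\Gamma/\overline Z$ given by induction. If $d(Z)$ is odd, merge the two pairing edges at the contracted vertices into one.
\end{claimproof}

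\begin{claim}\label{cl:delete}
For every edge $uv$, some pairing satisfies \eqref{eq:good} for all types $\sigma$ such that deleting $uv$ does not change $\hat\lambda(\sigma)$.
\end{claim}

\begin{claimproof}
Take a pairing $M'$ of $\Gamma-uv$ by induction. The graph $M'+uv$ consists of paths and cycles. Discard the cycles and replace each path by an edge joining its endvertices. This gives a pairing $M$ of $\Gamma$ with $d_M\leq d_{M'+uv}$, so no value $g(X)$ decreases.
\end{claimproof}

Suppose that a non-trivial set $Z$ of type $\tau$ has $d(Z)=\hat\lambda(\tau)$. The pairing from Claim~\ref{cl:glue} has $d_M(Z)=0$ by parity. Lemma~\ref{lem:uncross} and \eqref{eq:cross} then give $g(X)\geq\hat\lambda(\sigma)+\hat\lambda(\tau)-d(Z)=\hat\lambda(\sigma)$ for every $X$ of type $\sigma$. So assume that there is no such $Z$.

Call a vertex $v$ \textbf{tight} if $d(v)=\hat\lambda(\tau)$ for some type $\tau$ of $\{v\}$, and \textbf{loose} otherwise. Vertices of odd degree are loose. Deleting an edge can now change $\hat\lambda(\sigma)$ only if $\sigma$ is a type of a tight endvertex. By Claim~\ref{cl:delete}, we may assume that no two loose vertices are adjacent. Writing $X_t$ for the set of tight vertices of $X$, we then have, for every pairing,
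\begin{equation}\label{eq:auto}
g(X)\geq d(X_t)+\sum_{v\in X\sm X_t}\bigl(\hat d(v)-2d(v,X_t)\bigr).
\end{equation}

Call a tight vertex \textbf{active} if it has a loose neighbour. If there is no active vertex, all degrees are even and the empty pairing works. Otherwise put $N_0=V$. As long as $|N_{i-1}|\geq3$ and $N_{i-1}$ has a child $\{u_i\}$ with $u_i$ not active, put $N_i=N_{i-1}-u_i$. Let $N$ be the last member obtained, and call the vertices $u_i$ \textbf{outer}. No loose vertex has an outer neighbour. One of the following two cases occurs.

\smallskip\noindent\textbf{Case 1:} \emph{Both children of $N$ have at least two elements.}
Let $\tau$ be the type formed by these children, and let $Z$ of type $\tau$ have $d(Z)=\lambda(\tau)$. As $Z$ is non-trivial, $d(Z)$ is odd. The pairing from Claim~\ref{cl:glue} has exactly one edge $e$ leaving $Z$, and $g(Z)=\hat\lambda(\tau)$.

Let $X$ have type $\sigma$, and apply Lemma~\ref{lem:uncross}. Then $I=X\cap Z$ consists of outer vertices, and \eqref{eq:cross} gives
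\[
g(X)\geq\hat\lambda(\sigma)+\bigl(g(Z\sm I)-g(Z)\bigr)+2g(I,\overline{X\cup Z}).
\]
If $e$ has no endvertex in $I$, the last two terms are non-negative. Otherwise the last term is at least $-2$, and it suffices to prove $g(Z\sm I)\geq g(Z)+2$.

Let $q$ be the number of vertices of odd degree in $I$. Loose vertices have no neighbours in $I$, so
\[
d(Z\sm I)=d(Z\sm I_t)+\sum_{v\in I\sm I_t}\bigl(d(Z-v)-d(Z)\bigr)\geq d(Z)+q.
\]
The inequality holds because $Z\sm I_t$ and $Z-v$ have type $\tau$, and $d(Z-v)-d(Z)$ has the parity of $d(v)$. Moreover $d_M(Z\sm I)\leq q-1$, since $e$ is the only pairing edge leaving $Z$ and has an endvertex in $I$. Hence $g(Z\sm I)\geq d(Z)+1=g(Z)+2$.

\smallskip\noindent\textbf{Case 2:} \emph{$N$ has a child $\{s\}$ with $s$ active.}
The types of $\{s\}$ are the partitions $\{\{s\},N_j-s\}$. A set $X\ni s$ of this type lies in $\{s,u_1,\dots,u_j\}$, and $X_t$ has the same type. Call a loose outer vertex $v$ \textbf{attached} if $2d(v,s)>d(v)$. By \eqref{eq:auto},
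\begin{equation}\label{eq:free}
\text{every pairing satisfies \eqref{eq:good} for such an $X$ if $X$ has no attached vertex.}
\end{equation}
So if no vertex is attached, we finish by applying Claim~\ref{cl:delete} to an edge from $s$ to a loose vertex.

Otherwise let $v=u_i$ be attached, with $i$ minimal. By Lemma~\ref{lem:contract} and induction, there is a pairing of $\Gamma$ that satisfies \eqref{eq:good} for all sets not splitting $\{s,v\}$. It remains to consider a set $X$ of type $\sigma$ with $s\in X$ and $v\notin X$. We have $d(X+v)\leq d(X)-1$ and $d_M(X+v)\geq d_M(X)-1$, so $g(X)\geq g(X+v)$. If $\sigma$ is a type on a member avoiding $v$, then $X+v$ has type $\sigma$ and we are done.

Otherwise $\sigma$ is a type on some $N_j$ with $j<i$, and it has a part $\{s\}$ or $\{v\}$. In the first case \eqref{eq:free} applies, by the minimality of $i$. In the second, $\overline X$ consists of outer vertices, and \eqref{eq:auto} gives $g(\overline X)\geq\hat d(v)\geq\hat\lambda(\sigma)$.
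\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Order the vertices so that every $T_i$ is an initial segment, and take the hierarchy of initial segments and singletons. If $|T_i|\geq2$, every set separating $t$ from $T_i-t$ has type $\{\{t\},T_i-t\}$. Take the pairing $M$ from Theorem~\ref{thm:pairing} and an Eulerian orientation of $\Gamma+M$, and apply Menger's theorem.
\end{proof}

\section{Ears and infinite cuts}\label{sec:ears}

A \textbf{piece} is a finite subgraph $H\subseteq G$ with a non-empty set of \textbf{roots}, such that $H$ becomes $2$-edge-connected when its roots are identified. For every piece we fix an ear decomposition that starts at the identified vertex. This partitions $E(H)$ into paths and cycles, its \textbf{ears}, whose inner vertices are not roots. At each inner vertex of an ear, the two edges of the ear form a \textbf{tie}. If every ear is directed, in either direction, then $H$ becomes strongly connected when its roots are identified.

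We construct edge-disjoint pieces that cross the infinite cuts we need to control. For Section~\ref{sec:cuts} it is essential that, close to a wide end $\omega$, no ties occur at the vertices of $D(\omega)$.

\subsection{Constructing the pieces}

Along with the pieces, we recursively construct a partition of $V(G)$ into countable sets $V_\alpha$, each listed as a finite or infinite sequence. This well-orders $V(G)$, first by $\alpha$ and then by position in the list. We call smaller vertices \textbf{older}. Put $U_\alpha=\bigcup_{\beta<\alpha}V_\beta$. In the manner of Halin's simplicial decompositions \cite{Halin}, we maintain that
\begin{equation}\label{eq:closed}
\text{the neighbours of any component of $G-U_\alpha$ are pairwise twins.}
\end{equation}

At stage $\alpha$, choose a component $C_\alpha$ of $G-U_\alpha$, and let $N_\alpha$ be its neighbourhood. A path is \textbf{local} if its inner vertices lie in $C_\alpha$. Begin the list $V_\alpha$ with any vertex of $C_\alpha$. Whenever a piece is created, its unlisted vertices in $C_\alpha$ are appended to the list. Every listed vertex $x$ is processed, in the order of the list, as follows.

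\smallskip\noindent\textbf{Barriers.}
Let $C_x$ be $C_\alpha$ without the predecessors of $x$ in the list. Let $O$ be the finite set consisting of these predecessors and of the vertices of $N_\alpha$ that lie in pieces created so far in this stage. The \textbf{root sets} of $x$ are the singletons of $O$, and the set $N_\alpha\sm O$ if it is non-empty. For a root set $R$, obtain $G_{x,R}$ from $G[C_x\cup R]$ by contracting $R$ to one vertex $r$.

For each $R$ in turn, delete from $G_{x,R}$ the finitely many edges that lie in earlier pieces, and call the result $G'$. Its \textbf{terminals} are $x$, $r$ and the endvertices of the deleted edges. For any two terminals in the same component of $G'$, choose a path between them. For every edge of these paths that is not a bridge of $G'$, choose a cycle of $G'$ through it. The components of the union of these cycles give new pieces. If a component contains $r$, the roots of its piece are its vertices in $R$. In any other component we choose one vertex as the root.

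\smallskip\noindent\textbf{Bundles.}
Choose a maximal fan $\mathcal F$ of local paths from $x$ to $N_\alpha$. For every predecessor $y$ of $x$ in the list, choose a maximal family of internally disjoint local $x$--$y$ paths. If $\mathcal F$ is finite, do the same for every $y\in N_\alpha$ on $\mathcal F$. Together with $\mathcal F$, these are finitely many families. For each finite one, list all its vertices in $C_\alpha$. From each infinite one, choose a countably infinite subfamily, called a \textbf{bundle} at $x$.

A bundle at $x$ is \textbf{dangerous} if there is a wide end $\omega$ with $x\in D(\omega)$ such that every $W_i(\omega)$ contains the second vertex of one of its paths. Each bundle sets the following tasks. For each of its paths, list the inner vertices. Further, create one piece if the bundle is dangerous, and infinitely many otherwise. Each such piece consists of two paths of the bundle whose edges lie in no earlier piece and whose inner vertices are not yet listed. Its roots are the last vertices of the two paths.

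\smallskip
Processing a vertex or performing a single task lists finitely many vertices and creates finitely many pieces. So we can carry out the stage in at most $\omega$ steps, and the two paths required for a task are always available.

\begin{lemma}
The construction maintains \eqref{eq:closed}.
\end{lemma}

\begin{proof}
This is clear at limits, and at a successor $\alpha+1$ it is clear for two vertices of $U_\alpha$. So let $x\in V_\alpha$ and an older vertex $y$ be neighbours of a component of $G-U_{\alpha+1}$. They are joined by a local path of length at least two with no inner vertex in $V_\alpha$. If $y\in N_\alpha$ and the fan $\mathcal F$ of $x$ is infinite, apply Lemma~\ref{lem:fan}. If $y\in N_\alpha$ and $\mathcal F$ is finite, then $y$ lies on $\mathcal F$ by maximality. Hence in all remaining cases a maximal family of local $x$--$y$ paths was chosen, and our path shows that it was not finite.
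\end{proof}

\begin{lemma}\label{lem:tame}
Let $\omega$ be a tame end.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a component $C$ of $G-U_\alpha$ contains a vertex of $D$ or a ray of $\omega$, then $W_i\subseteq C$ for large $i$. In particular, for large $i$ all vertices of $W_i$ are younger than all vertices of $D$.
\item If $\omega$ is wide, then for large $i$ no tie at a vertex of $D$ uses an edge to $W_i$.
\item If $\omega$ witnesses that a bundle at $x\in V_\alpha$ is dangerous, then the bundle consists of $x$--$y$ paths for some $y\in D$, and every ray of $\omega$ meets $V_\alpha$ infinitely often.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A vertex of $W_i$ has no twin in $W_1\sm W_i$. So by \eqref{eq:closed}, the neighbourhood of $C$ misses $W_i$ for large $i$. The hypothesis then implies that the connected set $W_i$ meets $C$, and so it lies in $C$. For the last assertion, note that a vertex has only finitely many predecessors in its list.

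(ii) Let $x\in D$. It is a non-root vertex of a barrier piece only if that piece was created for $x$ or for a predecessor of $x$ in its list. It is an inner vertex of a bundle path in at most one bundle piece. There are finitely many bundles at $x$, and each dangerous one has a single piece. So all but finitely many ties at $x$ come from the finitely many other bundles at $x$, and the second vertices of their paths avoid $W_i$ for large $i$.

(iii) Choose $i$ as in (i). Infinitely many paths of the bundle enter $W_i$. They leave it again, because their last vertices are older than $x$. They are internally disjoint, so all but finitely many leave $W_i$ by their last edge and end in $D$. Thus the bundle is not a fan, and its paths end in one vertex $y\in D$. Since $V_\alpha$ meets every $W_i$, part (i) shows that no ray of $\omega$ has a tail in $G-U_{\alpha+1}$. On the other hand, each has a tail in $C_\alpha$.
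\end{proof}

From now on we assume that, for every wide end, the last assertion of (i) and assertion (ii) hold already for $i=1$.

\subsection{Orientations in which all ears are directed}

Fix an orientation of $G$ in which every ear is directed, a finite set $S\subseteq V(G)$, and a partition $\{X,Y\}$ of $V(G)\sm S$. Call the partition \textbf{lopsided} if, in one of the two directions, only finitely many edges go between $X$ and $Y$. A piece has edges in both directions between $X$ and $Y$ if it avoids $S$, meets both sides, and has all its roots on one side.

\begin{lemma}\label{lem:barrier}
Suppose that for infinitely many $x\in V_\alpha$ there are a root set $R$ of $x$, meeting $Y$ but not $X$, and connected vertex sets $X'$ and $Y'$ of $G_{x,R}$ such that
\begin{itemize}
\item $x\in X'\subseteq X$ and $r\in Y'\subseteq Y+r$;
\item $G_{x,R}$ contains infinitely many edge-disjoint $X'$--$Y'$ paths.
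\end{itemize}
Then $\{X,Y\}$ is not lopsided.
\end{lemma}

\begin{proof}
Consider the graph $G'$ used for $x$ and $R$. In $G'$, each of $X'$ and $Y'$ induces finitely many components, and each of these contains a terminal. Two of the given paths lie in $G'$ and join the same two components $X''\subseteq X'$ and $Y''\subseteq Y'$. The path chosen between a terminal of $X''$ and one of $Y''$ has an edge $e$ with exactly one endvertex in $X$. These terminals are still connected in $G'-e$, so $e$ is not a bridge. Hence $e$ lies in a piece created for $x$ and $R$.

For all but finitely many of our vertices $x$, this piece avoids $S$. Indeed, its vertices outside $R$ lie in $V_\alpha$ and are not older than $x$. A singleton $R$ avoids $S$, as it meets $Y$. Finally, a vertex of $N_\alpha$ serves at most once as a root from a set $N_\alpha\sm O$, because it belongs to $O$ afterwards. So infinitely many pieces have edges in both directions between $X$ and $Y$.
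\end{proof}

\begin{lemma}\label{lem:twins}
If $\{X,Y\}$ is lopsided and separates two twins, then it separates the two endvertices of the paths of some dangerous bundle.
\end{lemma}

\begin{proof}
Choose separated twins $x,y$, with $y$ older than $x$ and with $x$ as old as possible. Let $x\in V_\alpha$. We first exclude the following situation:
\begin{itemize}
\item[$(*)$] the fan $\mathcal F$ of $x$ is infinite, and $y$ is a twin of every vertex of $N_\alpha-y$.
\end{itemize}
By the choice of $x$, the set $N_\alpha\sm S$ would lie on the side of $y$. The bundle taken from $\mathcal F$ is not dangerous, by Lemma~\ref{lem:tame}(iii). Almost all of its infinitely many pieces avoid $S$, so the partition would not be lopsided.

Take infinitely many internally disjoint $x$--$y$ paths. If infinitely many are not local, then they have inner vertices in $N_\alpha$. They yield infinite fans from both $x$ and $y$ to $N_\alpha$, and $(*)$ holds by Lemma~\ref{lem:fan}. So infinitely many are local, and $y\in V_\alpha\cup N_\alpha$. If $y\in N_\alpha$, then $\mathcal F$ is finite because $(*)$ fails, and $y$ lies on $\mathcal F$ by maximality. In either case there is a bundle of $x$--$y$ paths. If it had infinitely many pieces, the partition would not be lopsided. So it is dangerous.
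\end{proof}

\begin{lemma}\label{lem:bond}
If $\{X,Y\}$ is lopsided and separates no twins, then there are only finitely many edges between any connected sets $X_0\subseteq X$ and $Y_0\subseteq Y$.
\end{lemma}

\begin{proof}
Suppose that there are infinitely many. Let $\alpha$ be least such that $U_{\alpha+1}$ meets both $X_0$ and $Y_0$. By symmetry, assume that $X_0\cap U_\alpha=\emptyset$, so that $X_0\subseteq C_\alpha$. Every $X_0$--$Y_0$ edge has both endvertices in $U_{\alpha+1}$. Otherwise both sets would meet the neighbourhood of one component of $G-U_{\alpha+1}$, and \eqref{eq:closed} would give separated twins.

Restrict $Y_0$ to $C_\alpha\cup N_\alpha$ and contract its vertices in $N_\alpha$, if any, to one vertex $c$. The result is connected. Subdivide the $X_0$--$Y_0$ edges and apply the star-comb lemma to the new vertices, first on one side and then on the other. We obtain infinitely many of these edges and, on each side, a star or comb attached to them. We may assume that $c$ occurs only as the centre of a star.

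Suppose that both are stars. If neither centre is $c$, the centres are twins. Otherwise the centre in $X_0$ is a twin of a vertex of $Y_0\cap N_\alpha$, either directly or by Lemma~\ref{lem:fan}. Both are impossible.

So one of the two is a comb $K_1\subseteq C_\alpha$; call the other $K_2$. The comb has infinitely many vertices in $V_\alpha$. Delete any finite initial segment of $V_\alpha$, and let $x$ be the oldest vertex of the infinite component of what remains of $K_1$. This gives infinitely many $x\in V_\alpha$, each lying in a connected subset of $K_1\cap C_x$ that is incident with almost all selected edges.

For almost all these $x$ we find a root set $R$ on the side of $K_2$ as follows. Suppose that $K_2$ has centre $c$. Then all of $N_\alpha\sm S$ lies on the side of $K_2$, and we choose $R\subseteq N_\alpha$ so that infinitely many paths of the star start in $R$. Otherwise $K_2\subseteq C_\alpha$. It meets $V_\alpha$, so we may assume that it has a vertex older than $x$. If $K_2$ has a centre older than $x$, let $R$ consist of this centre. If not, one component of $K_2\cap C_x$ is incident with almost all selected edges, and we let $R$ consist of a neighbour of this component in $K_2$.

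In each case Lemma~\ref{lem:barrier} applies, possibly with $X$ and $Y$ interchanged. This is a contradiction.
\end{proof}

\section{Balancing the finite cuts}\label{sec:cuts}

In this section we prove the following.

\begin{proposition}\label{prop:cuts}
There is an orientation of $G$ in which every ear is directed and the following hold for all $k\geq1$.
\begin{enumerate}[label=\textup{(O\arabic*)}]
\item\label{O1} If $x,y\in V(G)\cup\Omega(G)$ are joined by $2k$ edge-disjoint paths, then every finite cut separating them has at least $k$ edges in each direction.
\item\label{O2} If a tame end $\omega$ contains $2k$ edge-disjoint rays, then there is an $i$ such that every finite cut $\delta_{G-D}(B)$, where $B\subseteq W_i$ contains $\omega$, has at least $k$ edges in each direction.
\end{enumerate}
\end{proposition}

\subsection{Levels and clusters}

A \textbf{half-edge} is a pair consisting of a vertex and an incident edge. We regard vertices, edges and ties as sets of half-edges. For a finite set $A\subseteq V(G)$, an \textbf{$A$-cut} is a set $X$ of half-edges that splits no tie, no vertex outside $A$, and only finitely many edges. Its \textbf{size} $d(X)$ is the number of edges it splits. The $A$-cuts form a Boolean algebra, and the $\emptyset$-cuts correspond to the finite cuts of $G$.

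A \textbf{point} is a half-edge or an end. An end lies in an $A$-cut $X$ if its rays have tails in $X$; otherwise it lies in the complement. Two points, or vertices outside $A$, are \textbf{$A$-equivalent} if no $A$-cut separates them. We write $\lambda_A(p,Q)$ for the least size of an $A$-cut separating $p$ from the point or set of points $Q$.

If $\omega$ is wide and $B\subseteq W_1$, let $\wt B$ consist of all half-edges at $B$ and both halves of all $D$--$B$ edges. If $\delta_{G-D}(B)$ is finite, then $\wt B$ is a $D$-cut, by Lemma~\ref{lem:tame}(ii), and it splits exactly the edges of $\delta_{G-D}(B)$.

Fix a finite set $\Delta\subseteq V(G)$. The \textbf{chain} of a point $p$ starts with $A=\emptyset$. As long as some vertex of $\Delta\sm A$ is $A$-equivalent to $p$, it continues with $A+v$, where $v$ is the oldest such vertex. The sets occurring in chains are the \textbf{levels}. Vertices are added from old to young, so the levels form a finite rooted tree. Let $T_A$ be the set of points whose chain contains $A$. Thus $T_\emptyset$ contains all points. If $A+v$ is a successor of $A$, then $T_{A+v}\subseteq T_A$ is the set of points $A$-equivalent to $v$.

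For a level $A$, consider the subgraph induced by the vertices younger than all of $A$. The \textbf{height} of one of its vertices is its distance, in this subgraph, from the oldest vertex of its component. All other vertices have height $0$. The \textbf{rank} of an $A$-cut is the greatest height of an endvertex of an edge that it splits, or $0$ if there is none.

Now fix also a finite non-empty set $P$ of points. We divide it into \textbf{clusters} by repeated minimum cuts, in the manner of Gomory and Hu \cite{GH}. The set $P$ is a cluster. A cluster $L$ has \textbf{level} $A$ if $L\subseteq T_A$ and some $A$-cut splits $L$; there is at most one such $A$. In this case let $\rho(L)$ be the least size of such a cut. Consider the bipartitions of $L$ induced by $A$-cuts of size $\rho(L)$, and give each the least rank of such a cut inducing it. Choose a bipartition of greatest rank. Its two parts are clusters.

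By induction, every non-empty set $P\cap T_A$ is a cluster, and the divisions of level $A$ break it into its $A$-equivalence classes. Two facts are immediate. If $K\subseteq L$ have the same level, then $\rho(K)\geq\rho(L)$. And if $p,q\in P\cap T_A$ are not $A$-equivalent, then
\begin{equation}\label{eq:pair}
\text{the smallest cluster $L\ni p,q$ has level $A$ and $\rho(L)\geq\lambda_A(p,q)$.}
\end{equation}

\subsection{Balancing finitely many cuts}

\begin{lemma}\label{lem:approx}
Let $\X$ be a finite set, each element of which is an $A$-cut for some level $A$. There is an orientation of $G$ with all ears directed such that the following holds for every cluster $L$ of level $A$ and every $A$-cut $X\in\X$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $X$ splits $L$, then at least $\lfloor\rho(L)/2\rfloor$ edges cross $X$ in each direction.
\item If $X\cap L=\{\omega\}$ and the chain of $\omega$ ends with $A$, then at least $\lfloor\lambda_A(\omega,L-\omega)/2\rfloor$ edges cross $X$ in each direction.
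\end{enumerate}
\end{lemma}

\begin{proof}
Let $\A$ be the finite Boolean algebra generated by $\X$, by a minimum cut for each chosen bipartition, and, for each level $A$, by $A$-cuts separating all inequivalent pairs from $P\cup(\Delta\sm A)$. Let $\Gamma$ be the finite graph whose vertices are the atoms of $\A$, and whose edges are the edges of $G$ with halves in different atoms.

An \textbf{$A$-block} is an atom of the algebra of $A$-cuts in $\A$. Let $B_\emptyset$ be the set of all half-edges. For a successor $A+v$ of $A$, let $B_{A+v}\subseteq B_A$ be the $A$-block containing $v$. Different successors give different blocks, and $P\cap B_A=P\cap T_A$. An $(A+v)$-cut meets every $A$-block other than $B_{A+v}$ in an $A$-cut. So the $(A+v)$-blocks arise from the $A$-blocks by subdividing only $B_{A+v}$.

For a cluster $L$ of level $A$, let $L^\circ$ be the union of the $A$-blocks meeting $L$. For each level $A$ we form a hierarchy on the $A$-blocks in $B_A$. We first combine the blocks meeting $P$ into the sets $L^\circ$, and then add the other blocks one at a time. Together these form a hierarchy on $V(\Gamma)$ in which every block is a member.

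Let $\tau_L$ be the type formed by the children of $L^\circ$. A set of this type splits no $A$-block, so it is an $A$-cut splitting $L$. Hence $\lambda(\tau_L)\geq\rho(L)$.

\begin{claim}\label{cl:step}
Let $L$ have level $A$, and let $X\in\A$ be an $A$-cut that splits $L^\circ$ and some member disjoint from $L^\circ$. Then there are clusters $N\supsetneq L$ and $K\subseteq N$, where $K$ and $N$ have the same level $A'\subseteq A$, with the following property. For every $Z\supseteq L^\circ$ of type $\tau_N$, the set $X\sm Z$ is an $A'$-cut inducing $\tau_K$, and both $X\sm Z$ and $Z\sm X$ split fewer members than $X$. The same $N$ and $K$ work for $\overline X$.
\end{claim}

\begin{claimproof}
Some member has children $N'\supseteq L^\circ$ and $N''$ such that $X$ splits $N''$. It was formed at a level $A'$ that equals or precedes $A$. The $A'$-blocks in $N''$ are also $A$-blocks, so $X$ splits none of them. Thus $N''$ is not a single block, and $N'$ meets $P$. Therefore $N'\cup N''=N^\circ$ for a cluster $N$ of level $A'$. A minimal member inside $N''$ split by $X$ has the form $K^\circ$, with $K$ of level $A'$, and $X$ induces $\tau_K$.

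Since $Z\cap N^\circ=N'$, the set $X\sm Z$ induces $\tau_K$ and splits no $A'$-block. Every member split by $Z$ contains $L^\circ$, and so is split by $X$. Finally, $X\sm Z$ does not split $L^\circ$, and $Z\sm X$ does not split $K^\circ$.
\end{claimproof}

\begin{claim}\label{cl:equal}
$\lambda(\tau_L)=\rho(L)$ for every cluster $L$ that has a level.
\end{claim}

\begin{claimproof}
Assume this for all larger clusters, and let $L$ have level $A$. Among the $A$-cuts in $\A$ of size $\rho(L)$ that induce $\tau_L$, let $X$ split as few members as possible. If $X$ does not have type $\tau_L$, apply Claim~\ref{cl:step}, choosing $Z$ with $d(Z)=\rho(N)$. Then $d(X\sm Z)\geq\rho(K)\geq d(Z)$, so $d(Z\sm X)\leq d(X)$ by \eqref{eq:cross} for $d$. Thus $Z\sm X$ contradicts the choice of $X$.
\end{claimproof}

Let $M$ be the pairing of $\Gamma$ given by Theorem~\ref{thm:pairing}.

\begin{claim}\label{cl:all}
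If $L$ has level $A$ and an $A$-cut $X\in\A$ induces a type $\tau$ on $L^\circ$, then $g(X)\geq\hat\lambda(\tau)$.
\end{claim}

\begin{claimproof}
We use induction on the number of members split by $X$. If $X$ has type $\tau$, we are done. Otherwise apply Claim~\ref{cl:step}, again with $d(Z)=\rho(N)$. By Claim~\ref{cl:equal} and the choice of $M$, we have $g(Z)=\hat\rho(N)$ and $d_M(Z)\leq1$. After complementing $X$ if necessary, no edge of $M$ joins $X\cap Z$ to $\overline{X\cup Z}$. Now \eqref{eq:cross} and induction give
\[
g(X)\geq g(Z\sm X)+g(X\sm Z)-g(Z)\geq\hat\lambda(\tau)+\hat\rho(K)-\hat\rho(N)\geq\hat\lambda(\tau).\qedhere
\]
\end{claimproof}

In case (a), $X$ induces $\tau_K$ for some $K\subseteq L$ of level $A$, so $g(X)\geq\hat\rho(L)$. In case (b), the $A$-block of $\omega$ contains no vertex of $\Delta\sm A$, so it is a vertex $t$ of $\Gamma$. Then $X$ induces $\{\{t\},L^\circ-t\}$. Every set of this type is an $A$-cut separating $\omega$ from $L-\omega$, so $g(X)\geq\hat\lambda_A(\omega,L-\omega)$.

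No atom splits a tie, so the edges of $\Gamma$ in any one ear form a trail in $\Gamma$. Replacing each such trail by a single edge or loop keeps all degrees of $\Gamma+M$ even. Hence $\Gamma+M$ has an Eulerian orientation in which these trails are directed; compare \cite{KS,AKP}. Extend it to $G$ so that all ears are directed. At least $g(X)/2$ edges cross $X$ in each direction.
\end{proof}

\subsection{Cuts close to a tame end}

The choice of bipartitions by rank is used in the next lemma. What matters is that $i$ depends neither on $\Delta$ nor on $P$.

\begin{lemma}\label{lem:hub}
Let $\omega$ be a tame end with $2k\geq2$ edge-disjoint rays. There are an index $i$ and a finite set $P_\omega\ni\omega$ of points with the following property. Let $\Delta\supseteq D$ and $P\supseteq P_\omega$, and let the chain of $\omega$ end with $A$. Then $D\subseteq A$, and some cluster $L\ni\omega$ of level $A$ satisfies one of the following:
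\begin{enumerate}[label=\textup{(\alph*)}]
\item $L\not\subseteq\wt W_i$ and $\rho(L)\geq2k$;
\item $L\cap\wt W_i=\{\omega\}$ and $\lambda_A(\omega,L-\omega)\geq2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex of $D$ sends infinitely many edges to every $W_i$, so it is equivalent to $\omega$ until the chain adds it. Once all of $D$ has been added, the sets $\wt W_i$ separate $\omega$ from every other vertex, and the chain stops. So either $A=D=\emptyset$, or $D\subseteq A$ and both have the same youngest vertex $v$. In particular $A\cap W_1=\emptyset$, and the heights at level $A$ do not depend on $\Delta$.

The set $T_A\cap\wt W_1$ does not depend on $\Delta$ either. This is trivial if $D=\emptyset$. Otherwise, an $(A-v)$-cut avoiding $\omega$ also avoids $v$, so it meets $\wt W_1$ in a $(D-v)$-cut. Hence a point of $\wt W_1$ lies in $T_A$ exactly if it is $(D-v)$-equivalent to $\omega$. Moreover, every $\wt W_i$ contains a half-edge in $T_A$: one at $v$, or any half-edge if $D=\emptyset$.

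Let $H_i$ be $G[W_i]$ with a pendant edge for every $D$--$W_i$ edge. Fix $2k$ edge-disjoint rays of $\omega$ in $H_1$. A \textbf{branch} is a vertex set $Z$ of $H_1$, not containing $\omega$, such that $Z$ and its complement are connected and $|\delta_{H_1}(Z)|<2k$. Every branch misses one of the fixed rays. So by Lemma~\ref{lem:few}, every vertex lies in only finitely many branches. Every branch misses almost all $H_i$, and a branch that meets $H_i$ without lying in it contains an edge of the finite cut $\delta_{G-D}(W_i)$. Therefore
\begin{equation}\label{eq:deep}
\text{for every $i$ there is an $i'$ such that every branch meeting $H_{i'}$ lies in $H_i$.}
\end{equation}

Choose $i_0$ such that all branches meeting $H_{i_0}$ lie in $H_2$. We regard these branches as $D$-cuts, of the same size. Let $Q=(T_A\cap\wt W_{i_0})-\omega$. Suppose that an $A$-cut $X$ of size less than $2k$ contains $p\in Q$ but not $\omega$. Take the component of $X$ in $H_1$ containing $p$, and then the component of the rest of $H_1$ containing $\omega$. The complement of the latter is a branch that contains $p$ and splits only edges split by $X$.

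If some $p\in Q$ lies in no branch, then $\lambda_A(p,\omega)\geq2k$. Put $P_\omega=\{p,\omega\}$ and choose $i$ with $p\notin\wt W_i$. Then (a) follows from \eqref{eq:pair}.

So assume that every $p\in Q$ lies in a branch. Then $\mu(p)=\lambda_A(p,\omega)$ is the least size of such a branch, and does not depend on $\Delta$. Let $j$ be the largest value that $\mu$ takes in every $\wt W_i$. Thus $1\leq j<2k$.

Using \eqref{eq:deep}, we choose successively, for $l=1,\dots,2k$, a point $a_l\in Q$ with $\mu(a_l)=j$, a maximal branch $Z_l\ni a_l$ of size $j$, and a connected subgraph $J_l\subseteq H_{i_0}$. The subgraph $J_l$ consists of $Z_l$ and finite paths from $Z_l$ to all the fixed rays. By making each choice in an $H_i$ that avoids the earlier ones, we make the $J_l$ disjoint. An $A$-cut of size less than $2k$ that contains $\omega$ contains one of the fixed rays and splits no edge of some $J_l$. So it contains $Z_l$. Hence
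\begin{equation}\label{eq:anchors}
\lambda_A(\omega,L-\omega)\geq2k\quad\text{for every set $L$ of points that meets all $Z_l$.}
\end{equation}

Put $P_\omega=\{\omega,a_1,\dots,a_{2k}\}$. Choose $i\geq i_0$ so that $\mu\leq j$ on $Q\cap\wt W_i$, and so that all heights in $W_i$ exceed the ranks of all $Z_l$. Call a cluster $L\subseteq T_A$ \textbf{anchored} if it contains $\omega$ and, for every $l$, a point $a\in Z_l$ with $\mu(a)=j$. The cluster $P\cap T_A$ is anchored. Let $L$ be a smallest anchored cluster; it has level $A$. By \eqref{eq:anchors}, it remains to show that $L\cap\wt W_i=\{\omega\}$.

Suppose that $L\cap\wt W_i$ contains a point $p\neq\omega$. Then $\rho(L)\leq\mu(p)\leq j$. Let $L'\ni\omega$ and $L''$ be the parts of the chosen bipartition of $L$. If $\rho(L)<j$, then $L'$ is anchored, contrary to the choice of $L$. So $\rho(L)=j$. Then some bipartition separating $p$ from $\omega$ was a candidate. Every cut inducing it splits an edge at $W_i$, so its rank exceeds that of every $Z_l$. Therefore no $Z_l$ induces the chosen bipartition.

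As $\rho(L)=j$, all points $a\in L\cap Z_l$ have $\mu(a)=j$. Since $L'$ is not anchored, we have $L\cap Z_l\subseteq L''$ for some $l$. Take $a\in L\cap Z_l$ and an $A$-cut $X$ of size $j$ with $X\cap L=L''$. As above, we obtain a branch $Z\ni a$, and it splits exactly the same edges as $X$. Then $X\mathbin{\triangle}Z$ has size $0$ and avoids $\omega$, so $Z\cap L=L''$.

Now $d(Z\cap Z_l)\geq\mu(a)=j$, and so $d(Z\cup Z_l)\leq j$ by submodularity. Thus $Z\cup Z_l$ is a minimum cut of $H_1$ between $a_l$ and $\omega$, and hence a branch. By maximality, $Z\subseteq Z_l$. But then $L''=L\cap Z_l$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cuts}]
For each $\omega$ and $k$ in \ref{O2}, take $i$ from Lemma~\ref{lem:hub}. Each requirement on one ear or one cut involves only finitely many edges. By compactness it suffices to satisfy finitely many of the requirements on cuts, with all ears directed.

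Let $\Delta$ be the union of the sets $D(\omega)$ occurring in the chosen instances of \ref{O2}. Let $P$ contain the corresponding sets $P_\omega$, and the pairs $x,y$ from the chosen instances of \ref{O1}; a vertex is represented by one of its half-edges. Let $\X$ consist of the cuts in question, taking $\wt B$ for \ref{O2}. The orientation from Lemma~\ref{lem:approx} satisfies these instances of \ref{O1} by \eqref{eq:pair} with $A=\emptyset$. It satisfies those of \ref{O2} by Lemma~\ref{lem:hub}.
\end{proof}

\section{Directed paths between vertices and ends}\label{sec:main}

Fix an orientation as in Proposition~\ref{prop:cuts}. Its reverse has the same properties, so every statement about out-rays also holds for in-rays.

\begin{lemma}\label{lem:rays}
Let $\omega$ be a tame end with $2k\geq2$ edge-disjoint rays. Suppose that no set $B\subseteq W_1$ entered by fewer than $k$ edges of $G-D$ separates two twins outside $D$. Then $\omega$ contains $k$ edge-disjoint out-rays.
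\end{lemma}

\begin{proof}
Work in $G-D$, and take $i$ from \ref{O2}. We claim that for every $j>i$ there are $k$ edge-disjoint directed paths from the complement of $W_i$ to $W_j$. If not, some $B$ with $W_j\subseteq B\subseteq W_i$ is entered by fewer than $k$ edges. Replace $B$ by its component containing $W_j$, and then add to $B$ all components of its complement that lie in $W_i$. This keeps $B$ connected and creates no new entering edges. Every remaining component adjacent to $B$ contains an endvertex of an edge of $\delta(W_i)$, so there are finitely many of them. By Lemma~\ref{lem:bond}, each sends finitely many edges to $B$. So $\delta(B)$ is finite, contrary to \ref{O2}.

Only finitely many edges leave a layer $W_l\sm W_{l+1}$, where $l\geq i$. A path system as above with $j>l$ meets the layer in boundedly many segments, whose endvertices are incident with these edges. So only finitely many lists of pairs of endvertices arise. For each, fix one realisation by edge-disjoint directed paths in the layer.

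Let $J$ be the union of these realisations and of the cuts $\delta(W_l)$, for $l\geq i$. Then $J$ has only finitely many edges at each layer. It still contains, for every $j$, a system of $k$ edge-disjoint directed paths from the complement of $W_i$ to $W_j$. K\H{o}nig's lemma gives $k$ edge-disjoint out-rays in $J$. They have tails in every $W_j$, so they belong to $\omega$.
\end{proof}

\begin{lemma}\label{lem:notwins}
For finite $S$, no lopsided partition of $V(G)\sm S$ separates two twins.
\end{lemma}

\begin{proof}
We first show that every wide end contains an out-ray, by checking the hypothesis of Lemma~\ref{lem:rays} for $k=1$. Suppose that no edge of $G-D$ enters $B\subseteq W_1$, and that $B$ separates two twins outside $D$. By Lemma~\ref{lem:twins}, we may take them to be the endvertices of a dangerous bundle. Both lie in $W_1$, since one does and they are twins. All vertices of the piece of this bundle are therefore younger than all of $D$. So this piece is a directed cycle of $G-D$ that enters $B$, a contradiction.

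Now suppose that a lopsided partition $\{X,Y\}$ separates two twins. By Lemma~\ref{lem:twins}, it separates the endvertices of a dangerous bundle. Let this bundle belong to stage $\alpha$, with witness $\omega$. An out-ray of $\omega$ has a tail $R_0$ on one side, say in $X$. One endvertex $z$ of the bundle lies in $Y$.

By Lemma~\ref{lem:tame}, we have $z\in D(\omega)$, almost all $W_i$ lie in $C_\alpha$, and $R_0$ meets $V_\alpha$ infinitely often. So infinitely many $x\in V_\alpha$ are the oldest vertex of the tail $xR_0$. For almost all of them, $\{z\}$ is a root set of $x$, because $z$ lies in a piece of stage $\alpha$. The sets $W_i$ provide infinitely many edge-disjoint paths from $z$ to $xR_0$ through $C_x$. This contradicts Lemma~\ref{lem:barrier}.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $S$ be finite, and let $X_0,Y_0$ be connected vertex sets of $G-S$. Suppose that $X\supseteq X_0$ avoids $Y_0\cup S$, and that only $m<\infty$ edges of $G-S$ are directed out of $X$. Then some finite cut of $G-S$ separates $X_0$ from $Y_0$ and has at most $m$ edges directed towards $Y_0$.
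\end{corollary}

\begin{proof}
Replace $X$ by its component containing $X_0$, and let $Y_1$ be the component of $G-S-X$ containing $Y_0$. The cut $\delta_{G-S}(Y_1)$ consists of edges between $X$ and $Y_1$. It is finite by Lemmas~\ref{lem:notwins} and~\ref{lem:bond}.
\end{proof}

We can now prove our main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\geq1$. We begin with (ii). For tame ends it follows from Lemmas~\ref{lem:rays} and~\ref{lem:notwins}. So let $\omega$ be an end that is not tame, and fix a ray $R\in\omega$.

For finite $S$, let $u(S)$ be a vertex as in Lemma~\ref{lem:wild}. If $S\subseteq S'$, then no finite cut of $G-S$ separates $u(S)$ from $u(S')$. By Corollary~\ref{cor:finite}, $G-S$ contains a directed path from $u(S)$ to $u(S')$ that avoids any given finite set of edges.

Put $S_0=S_1=\emptyset$. In step $n\geq0$, choose in $G-S_n$ a path from $u(S_n)$ to $R$. Choose there also $k$ directed paths from $u(S_n)$ to $u(S_{n+1})$, edge-disjoint from each other and from all earlier paths. Obtain $S_{n+2}$ from $S_{n+1}$ by adding the vertices of all these paths. Every vertex is used in at most two steps. So the directed paths concatenate to $k$ edge-disjoint infinite directed trails, each of which contains an out-ray. The paths to $R$ show that no finite vertex set separates these out-rays from $R$. This proves (ii).

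For (i), let there be $2k$ edge-disjoint $x$--$y$ paths. If $x$ is an end, use (ii) to choose edge-disjoint in-rays $L_1,\dots,L_k$ in $x$. If $x$ is a vertex, let each $L_i$ be the trivial path at $x$. Similarly choose out-rays or trivial paths $R_1,\dots,R_k$ for $y$. By passing to tails, assume that every $L_i$ is disjoint from every $R_j$.

For all $i$ and $j$ there are $k$ edge-disjoint directed paths from $L_i$ to $R_j$. Otherwise Menger's theorem and Corollary~\ref{cor:finite} would give a finite cut violating \ref{O1}. Let $J$ be the finite union of all these paths and of initial segments of the $L_i$ and $R_j$, chosen so long that the remaining tails avoid the paths. Add a source with one edge to the far end of the segment of each $L_i$, and a sink with one edge from the far end of the segment of each $R_j$.

If fewer than $k$ edges are deleted, the segment of some $L_i$ survives with its source edge. So does the segment of some $R_j$ with its sink edge, and so does one of the $k$ paths between them. By Menger's theorem there are $k$ edge-disjoint directed paths from the source to the sink. Replace their first and last edges by the corresponding tails, if any. We obtain $k$ edge-disjoint directed trails, each of which contains an $x$--$y$ path directed from $x$ to $y$.
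\end{proof}

\end{document}
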